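# A formula for contracting deformation spaces of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Levitt proved that deformation spaces of $G$-trees are contractible. We give a short proof of their theorem, covering the weak topology, the Gromov topology, and the closure. The contraction is written as an explicit formula for the distances between the vertices of one fixed tree.

## Introduction

Let $G$ be a finitely generated group. A deformation space, in the sense of Forester [8], consists of all minimal metric simplicial $G$-trees with a prescribed family of elliptic subgroups. One may also restrict the edge stabilizers. Culler–Vogtmann's outer space [7] and the spaces of McCullough–Miller [12] are examples.

Guirardel and Levitt [10, Theorem 6.1] showed that every such space is contractible in the weak topology. When one of its trees has finitely generated vertex stabilizers, they showed that it is also contractible in the Gromov topology, as is its closure in the irreducible case. Clay [5] independently obtained contractibility in the Gromov topology for irreducible spaces, under the same hypothesis.

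Outer space has combinatorial and topological contractions [7, 11, 17], but the proofs for general deformation spaces rest on an idea of Skora [16]. One maps a fixed tree $T_0$ to a variable tree $T$, and gradually unfolds the map. Three things then have to be checked:

- The intermediate spaces are trees.
- They depend continuously on $T$ and on time.
- They meet only finitely many cells of the deformation space when $T$ stays in one cell.

In [5, 9, 10] the intermediate trees are constructed as quotient spaces, and these verifications are long. We obtain all three from a formula. Let $d$ be the distance of $T$, pulled back to the vertex set of $T_0$, and put

$$d_t(x,y)=\max\Big(\sum_{i=1}^n d(x_{i-1},x_i)-2t(n-1)\Big),\tag{$*$}$$

where $x=x_0,x_1,\dots,x_n=y$ ranges over the sequences of distinct vertices lying in this order on the segment $[x,y]$ of $T_0$. Thus one may stop along the way, at a cost of $2t$ for each stop. For $t=0$ this is a path metric on $T_0$, and for $t=\infty$ it is $d$.

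## 1. Contents of the paper

Section 2 collects definitions and textbook facts about trees. Apart from elementary point-set topology, these are all that the proof uses.

In Section 3 we study $(*)$. Continuity can be read off the formula. The main observation is that allowing a stop at one more vertex $v$ replaces some of the Gromov products at $v$ by their minimum with $t$. This preserves $0$-hyperbolicity, so $d_t$ is the metric of a tree. The formula also shows that only finitely many combinatorial types occur when $T$ varies in a cell.

In Section 4 we choose maps $T_0\to T$ continuously and prove the theorem (Theorem 4.1).

The formula replaces the construction of Skora's semi-flow and the proof of its continuity [9, Section 3]. Since we work with functions on a fixed set, we also need no comparison between the weak, Gromov and axes topologies ([13], [10, Proposition 5.2]). Nor do we need to know that abelian deformation spaces are Hausdorff, or that trees in the closure are irreducible [10, Propositions 5.7 and 5.6].

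Several ideas are borrowed. The plan of unfolding towards $T_0$ is Skora's, and $(*)$ should be thought of as his deformation written in coordinates, although we neither prove nor use this identification. Defining $T_0\to T$ by projecting a basepoint, and deducing weak continuity from a finiteness lemma, both come from [10]. Our two basepoints are variants of those of [10] and [16]. For real-valued paths, an expression similar to $(*)$ is known as truncated variation [2], and is related to the trimming of trees [14]. What we believe to be new is the use of $(*)$ as the definition of the deformation, and the proofs of its properties.

## 2. Trees

### Basic facts

A *$G$-tree* is an $\mathbb R$-tree with an isometric action of $G$, considered up to equivariant isometry. On simplicial trees, $G$ acts without inversions and with finitely many orbits of edges; vertices of valence 2 are allowed. We write $\ell(g)$ for the translation length of $g$, and $A_g$ for its axis or fixed point set. The following facts may be found in [4, 6, 15].

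**(T1)** The set $A_g$ is a nonempty closed subtree, and $d(x,gx)=\ell(g)+2d(x,A_g)$. In particular $\ell(g)=\max\big(0,\,d(x,g^2x)-d(x,gx)\big)$.

**(T2)** One has $2d(A_g,A_h)=\max\big(0,\,\ell(gh)-\ell(g)-\ell(h)\big)$.

**(T3)** Finitely many subtrees which meet pairwise have a common point (Helly's property). So a group generated by a finite set $\Sigma\ni1$ fixes a point if all products of two elements of $\Sigma$ are elliptic.

**(T4)** If $G$ fixes no point, the union of the axes is the unique minimal invariant subtree.

We also note that, for $c\in[a,b]$ and any point $q$,

$$d(c,q)=\max\big(d(a,q)-d(a,c),\ d(b,q)-d(b,c)\big),\tag{1}$$

because $c$ lies between $q$ and one of $a,b$.

Let $V$ be a set, and let $d:V\times V\to[0,\infty)$ be symmetric and zero on the diagonal. Put $(x|y)_v=\frac12\big(d(x,v)+d(y,v)-d(x,y)\big)$. We call $d$ a *tree metric* if, for some $v$,

$$(x|z)_v\ge\min\big((x|y)_v,(y|z)_v\big)\quad\text{for all }x,y,z.\tag{2}$$

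Distinct points may be at distance $0$. The triangle inequality is automatic: (2) gives $(x|y)_v\le(y|y)_v$, and then $(x|y)_v+(y|z)_v\le(x|z)_v+(y|y)_v$.

**(T5)** ([1, Theorem 3.17], [4, Chapter 2].) If $d$ is a tree metric, then (2) holds for every $v$. There is a distance-preserving map from $V$ to an $\mathbb R$-tree $\widehat T(d)$ which is spanned by the image of $V$. This tree is unique up to a unique isometry compatible with the map.

### Deformation spaces and their topologies

Let $\mathcal A$ be a family of subgroups of $G$, closed under conjugation and under taking subgroups. It may contain all subgroups. A *deformation space* $\mathcal D$ is the set of minimal metric simplicial $G$-trees which have edge stabilizers in $\mathcal A$ and the same elliptic subgroups as one given such tree.

As in [10], we leave aside the spaces whose trees are points or lines; these contain only one tree up to scaling. The space $\mathcal D$ is *irreducible* if one of its trees has two hyperbolic elements with disjoint axes.

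Let $\mathcal T$ be the set of minimal $G$-trees with no global fixed point. In the *Gromov topology*, a basic neighborhood of $T\in\mathcal T$ is given by finite sets $X\subset T$, $Y\subset G$ and a number $\varepsilon>0$. It consists of the trees $T'$ containing *lifts* $\tilde x$ of the points $x\in X$ such that $|d(x,gy)-d(\tilde x,g\tilde y)|<\varepsilon$ for $x,y\in X$ and $g\in Y$. By (T1), each $\ell(g)$ is continuous on $\mathcal T$. We write $\overline{\mathcal D}$ for the closure of $\mathcal D$ in $\mathcal T$.

Suppose that $S\in\mathcal D$ has $k$ orbits of edges. For $m\in[0,\infty)^k$, let $S(m)$ be the tree obtained by giving them the lengths $m_i$, and collapsing the edges of length $0$. The *closed cone* of $S$ is $\mathcal C(S)=\{m: S(m)\in\mathcal D\}$. The *weak topology* on $\mathcal D$ is the finest topology making all the maps $\mathcal C(S)\to\mathcal D$ continuous.

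The quotients by scaling, $P\mathcal D$ and $P\overline{\mathcal D}$, carry the quotient topologies.

## 3. Unfolding tree metrics

Fix $T_0\in\mathcal D$. Let $V$ be its vertex set, and $|x-y|$ the number of edges between $x$ and $y$. Let $\mathcal M$ be the set of unbounded $G$-invariant tree metrics on $V$, with the topology of pointwise convergence.

For $d\in\mathcal M$, the group $G$ acts on $\widehat T(d)$. It fixes no point, because $V/G$ is finite and $d$ is unbounded. We denote the minimal subtree by $T(d)\in\mathcal T$.

### The formula

For $d\in\mathcal M$ and $0\le t<\infty$, define $d_t$ by $(*)$, with $d_t(x,x)=0$. Put $d_\infty=d$.

**Proposition 3.1.** *The formula $(d,t)\mapsto d_t$ defines a continuous map $\mathcal M\times[0,\infty]\to\mathcal M$. One has $d_t\ge d$, with equality on pairs of adjacent vertices. The metric $d_0$ is the path metric of $T_0$ in which the edge $vw$ has length $d(v,w)$.*

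*Proof.* The last two assertions are clear, and so is the invariance of $d_t$. The number $d_t(x,y)$ is a maximum of finitely many linear functions of $(d,t)$, and it equals $d(x,y)$ as soon as $2t\ge d_0(x,y)$. This gives continuity, including at $t=\infty$. It remains to see that $d_t$ is a tree metric.

For a finite set $F\subset V$, define $\delta_F$ by $(*)$, with the stops $x_1,\dots,x_{n-1}$ required to lie in $F$. Any four vertices have the same mutual distances for $d_t$ and for $\delta_F$ when $F$ is large. So it suffices to prove that $\delta_F$ is a tree metric. We use induction on $F$, starting from $\delta_\emptyset=d$.

Let $F'=F\cup\{v\}$ with $v\notin F$. If $v$ is not interior to $[x,y]$, then $\delta_{F'}(x,y)=\delta_F(x,y)$. In particular, distances to $v$ do not change. If $v$ is interior to $[x,y]$, a sequence either stops at $v$ or does not, so

$$\delta_{F'}(x,y)=\max\big(\delta_F(x,y),\ \delta_F(x,v)+\delta_F(v,y)-2t\big).$$

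Partition $V$ into $\{v\}$ and the vertex sets of the components of $T_0\setminus\{v\}$. Put $\tau(x,y)=\infty$ if $x$ and $y$ are in the same class, and $\tau(x,y)=t$ otherwise. In all cases, the Gromov products for $\delta_{F'}$ and $\delta_F$ are related by

$$(x|y)^{F'}_v=\min\big((x|y)^F_v,\ \tau(x,y)\big).$$

Both functions on the right satisfy inequality (2), hence so does their minimum. ∎

**Example.** For outer space, take for $T_0$ the Cayley tree of a free group. Writing $L(w)=d(1,w)$, the deformation is

$$L_t(w)=\max\big(L(w_1)+\dots+L(w_n)-2t(n-1)\big),$$

where the maximum is over all ways of cutting the reduced word $w$ into nonempty subwords $w_1,\dots,w_n$.

**Lemma 3.2.** *The map $d\mapsto T(d)$ from $\mathcal M$ to $\mathcal T$ is continuous in the Gromov topology.*

*Proof.* Fix $d$. For each $y\in T(d)$, choose $a,b\in V$ with $y\in[a,b]$. For $d'\in\mathcal M$, let $y'$ be the point dividing the segment $[a,b]$ of $\widehat T(d')$ in the same ratio. Applying (1) twice, we see that each distance $d'(y',gz')$ is a continuous function of $d'$.

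By (T4), the point $y$ lies on the axis of some hyperbolic element $h$. As $d'\to d$, both $d'(y',hy')$ and the translation length of $h$ tend to $\ell(h)>0$. By (T1), the distance from $y'$ to the axis of $h$ tends to $0$, and this axis is contained in $T(d')$. So the projections of the points $y'$ onto $T(d')$ are the required lifts. ∎

### Finiteness

A *marked tree* is a non-metric simplicial $G$-tree $R$, with an equivariant map from $V$ to its vertex set, such that every vertex is the center of three points of $V$ (not necessarily distinct).

Each edge $pq$ of $R$ splits $V$ into two parts. There are $x,x'\in V$ on the side of $p$ with $p\in[x,x']$, and $y,y'\in V$ on the side of $q$ with $q\in[y,y']$. Then $pq$ is the only edge separating $\{x,x'\}$ from $\{y,y'\}$. This has two classical consequences (compare [3]).

**(M1)** *A marked tree is determined by its set of partitions of $V$.* Indeed, distinct edges give distinct partitions. A vertex is determined by the side it takes in each partition, and the center of three points takes the side of the majority. Two vertices are adjacent exactly when they disagree on one partition.

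**(M2)** *The metrics on $V$ obtained by giving invariant non-negative lengths to the edges of $R$ form a closed subset $K_R$ of $\mathbb R^{V\times V}$, on which the edge lengths are continuous.* Indeed, the metric depends linearly on the lengths, and $pq$ has length $\frac12\big(d(x,y)+d(x',y')-d(x,x')-d(y,y')\big)$.

Now fix $S\in\mathcal D$, and an equivariant map $f$ from $V$ to the vertex set of $S$. For $m\in\mathcal C(S)$, let $d^m\in\mathcal M$ be the pullback by $f$ of the metric of $S(m)$.

**Lemma 3.3 (finiteness).** *Let $\omega=(m,t)$ range over $(0,\infty)^k\times[0,\infty]$. Each tree $\widehat T_\omega=\widehat T(d^m_t)$ is simplicial, and its minimal subtree belongs to $\mathcal D$. Taking as vertices the centers of triples of points of $V$, one obtains only finitely many marked trees.*

*Proof.* For an edge $e=vw$ of $T_0$, let $e_\omega$ be the segment $[v,w]$ of $\widehat T_\omega$. Every segment of $\widehat T_\omega$ is covered by finitely many segments $e_\omega$.

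*Step 1: a map $\psi:\widehat T_\omega\to S(m)$.* By Proposition 3.1, the segments $e_\omega$ and $[f(v),f(w)]$ have the same length. Let $\psi$ map the first isometrically onto the second. Thus $\psi(y)$ is the only common point of the two closed balls $B\big(f(u),d^m_t(y,u)\big)$, for $u=v,w$.

If $y$ also lies on $e'_\omega$, the four balls associated to $e$ and $e'$ meet pairwise, because $d^m\le d^m_t$. By (T3) they have a common point. So $\psi$ is well defined and equivariant.

*Step 2: distant edges have disjoint images* (the argument is that of [10, Remark 3.9]). For a vertex $p$ of $S$, let $E_p$ be the union of the edges $vw$ of $T_0$ such that $p\in[f(v),f(w)]$. The pairs $(p,vw)$ with this property form finitely many $G$-orbits. So $E_p$ consists of finitely many orbits of edges under the stabilizer of $p$. That stabilizer fixes a point of $T_0$, so $E_p$ is bounded.

As there are finitely many orbits of vertices $p$, the combinatorial diameters of the sets $E_p$ have a common bound $N$. Applying $\psi$, we find that $e_\omega$ and $e'_\omega$ are disjoint, for every $\omega$, whenever $e\cup e'$ has diameter greater than $N$.

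*Step 3: finitely many functions.* Fix $e=vw$. The projection of $x\in V$ onto $e_\omega$ lies at distance $\pi_x(\omega)=(w|x)_v$ from $v$, the product being computed with $d^m_t$. We claim that, as $x$ ranges over $V$, there are only finitely many distinct functions $\pi_x$.

Suppose $|x-v|>N$, and let $x'$ be the neighbor of $x$ in the direction of $v$. By Step 2, the segment $[x,x']$ of $\widehat T_\omega$ misses $e_\omega$, so $\pi_x=\pi_{x'}$. We may therefore assume $|x-v|\le N$.

Then $(*)$ expresses $\pi_x$, in one of finitely many ways, in terms of $t$ and of functions $m\mapsto d^m(a,b)$ with $|a-b|\le N+1$. Each of these functions is a sum of a bounded number of coordinates of $m$, so there are finitely many of them. This proves the claim.

*Step 4: conclusion.* The centers of triples which lie on $e_\omega$ are the projections of the points of $V$. By Step 3 they are finite in number. Since every branch point is such a center, $\widehat T_\omega$ is simplicial. Each of its edges lies in some $e_\omega$, so there are finitely many orbits of edges.

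A subgroup fixing a point of $\widehat T_\omega$ fixes a point of $S(m)$, by Step 1. It therefore fixes a vertex of $T_0$, and hence a vertex of $\widehat T_\omega$. So there are no inversions, and $\widehat T_\omega$ has the same elliptic subgroups as $T_0$. Since $\psi$ is injective on edges, each edge stabilizer is contained in an edge stabilizer of $S$, and so belongs to $\mathcal A$. Thus the minimal subtree is in $\mathcal D$.

Finally, an edge contained in $e_\omega$ defines a partition of $V$ with one side of the form $\{x:\pi_x(\omega)\le s\}$. This set is a union of classes of the equivalence relation "$\pi_x=\pi_y$ as functions". The relation has finitely many classes and does not depend on $\omega$. Since $T_0$ has finitely many orbits of edges, the partitions defined by all the trees $\widehat T_\omega$ lie in finitely many $G$-orbits. The set of partitions of $\widehat T_\omega$ is $G$-invariant, so it takes finitely many values. We conclude by (M1). ∎

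**Corollary 3.4.** *The map $(m,t)\mapsto T(d^m_t)$ sends $\mathcal C(S)\times[0,\infty]$ into $\mathcal D$, and is continuous in the weak topology.*

*Proof.* Apply Lemma 3.3 to each of the finitely many collapses of $S$ which belong to $\mathcal D$, including $S$ itself. We find that $T(d^m_t)\in\mathcal D$, and that $d^m_t$ always lies in one of finitely many sets $K_R$, where the minimal subtree of $R$ is the underlying tree of an element of $\mathcal D$.

By Proposition 3.1 and (M2), the preimages of these sets form a finite closed cover of $\mathcal C(S)\times[0,\infty]$. On each of them, $T(d^m_t)$ is the minimal subtree of a fixed $R$, with continuously varying edge lengths. ∎

## 4. Contractibility

**Theorem 4.1** (Guirardel–Levitt). *Let $\mathcal D$ be a deformation space, with or without a restriction on edge stabilizers.*

1. *In the weak topology, $\mathcal D$ is contractible.*
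2. *If some tree of $\mathcal D$ has finitely generated vertex stabilizers, then $\mathcal D$ is contractible in the Gromov topology.*
3. *If in addition $\mathcal D$ is irreducible, then $\overline{\mathcal D}$ is contractible in the Gromov topology.*

*The corresponding statements hold for the projectivized spaces.*

For (2) and (3), we take $T_0$ with finitely generated vertex stabilizers.

### Basepoints

Say that a choice of points $P_T\in T$ is *continuous* if $T\mapsto d(P_T,aP_T)$ is continuous in the Gromov topology for every $a\in G$.

**Lemma 4.2.** *There is a continuous choice of branch points $P_T$ on $\mathcal D$, such that the natural maps $S\to S(m)$, for $m\in\mathcal C(S)$, preserve basepoints.*

*Proof.* Since $T_0$ is not a line, it has hyperbolic elements $g,h$ with different axes. After inverting $h$ if necessary, the attracting end $h^+$ is distinct from the ends $g^+,g^-$ of $A_g$.

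The same is then true in every $T\in\mathcal D$. Indeed, $h^+=g^{\pm}$ means that $d(g^{\pm i}x,h^jx)$ is bounded along some sequence with $i,j\to+\infty$. This would pass from $T$ to $T_0$ by an equivariant Lipschitz map, which exists because the vertex stabilizers of $T$ are elliptic in $T_0$.

Let $P_T$ be the center of the three ends $g^-,g^+,h^+$. Put $\mu=\min(\ell(g),\ell(h))$ and

$$u(x)=\max\big((g^{-1}x|gx)_x,\ (g^{-1}x|hx)_x,\ (gx|hx)_x\big).$$

The distance $d(x,P_T)$ is the longest overlap between two of the rays from $x$ to the three ends. The segments from $x$ to $g^{-1}x$, $gx$, $hx$ follow these rays for a distance at least $\mu$. Hence

$$\min(u(x),\mu)=\min(d(x,P_T),\mu).$$

If $T'$ is close to $T$, then $\mu$ changes little, and $u$ is small at a lift of $P_T$. So this lift is close to $P_{T'}$, which proves continuity.

Moreover, $P_T$ is the only point $x$ which is the center of $g^{-1}x,gx,hx$. The maps $S\to S(m)$ preserve centers, so they preserve basepoints. ∎

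**Lemma 4.3.** *If $\mathcal D$ is irreducible, there is a continuous choice of points $P_T$ on $\overline{\mathcal D}$.*

*Proof.* Choose hyperbolic elements $g,h$ with disjoint axes in some tree of $\mathcal D$. There $gA_h$ and $A_h$ are disjoint, so $[g,h]$ is hyperbolic by (T2).

Let $T\in\mathcal D$. The intersection $I=A_g\cap A_h$ has length less than $\ell(g)+\ell(h)$, since otherwise $ghx=hgx$ for some $x\in I$, and $[g,h]$ would be elliptic. So $I$ is disjoint from $g^2I$ or from $h^2I$. The axes of the four elements of $\Sigma=\{g,\,h,\,g^2hg^{-2},\,h^2gh^{-2}\}$ therefore have no common point.

For any $T\in\mathcal T$ and $x\in T$, define

$$r=\tfrac12\max_{s,s'\in\Sigma}d(A_s,A_{s'}),\qquad u(x)=\max_{s\in\Sigma}d(x,A_s)-r.$$

By (T1) and (T2), $u(x)$ is a continuous function of finitely many distances $d(x,ax)$.

If $T\in\mathcal D$, then $r>0$ by (T3). The midpoint $c$ of a bridge of length $2r$ separates two of the axes, so $d(x,c)\le u(x)$ for all $x$. Hence

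$$d(x,y)\le u(x)+u(y)\quad\text{for all }x,y\in T.$$

This is a closed condition in the Gromov topology, so it holds for all $T\in\overline{\mathcal D}$.

For such a $T$, Helly's property for the closed $r$-neighborhoods of the sets $A_s$ gives a point $P_T$ with $u(P_T)\le0$. The inequality shows that $P_T$ is unique and that $d(x,P_T)\le u(x)$ for all $x$. As before, a lift of $P_T$ to a nearby tree $T'$ is close to $P_{T'}$. ∎

### The contraction

We use the basepoints of Lemma 4.2 to prove (1) and (2), and those of Lemma 4.3 to prove (3).

Choose representatives $v_j$ for the orbits in $V$, with stabilizers $G_j$. The groups $G_j$ are elliptic in every $T\in\mathcal D$. In case (3) they are also elliptic in every $T\in\overline{\mathcal D}$, by (T3) and the continuity of translation lengths.

Let $f_T:V\to T$ be the equivariant map sending $v_j$ to the projection $P_j$ of $P_T$ onto the fixed point set of $G_j$. Let $d^T\in\mathcal M$ be the pullback of the metric of $T$. By minimality, $T(d^T)=T$. Define

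$$\rho(T,t)=\begin{cases}T(d^T_t)&\text{for }0\le t\le\infty,\\[2pt] T\big((1+t)\,d^T_0-t\,|\cdot|\big)&\text{for }-1\le t\le0.\end{cases}$$

For $-1\le t<0$, this is just $T_0$ with positive edge lengths $(1+t)d^T(v,w)-t$. We have $\rho(T,\infty)=T$, and $\rho(T,-1)$ is independent of $T$.

If $T\in\mathcal D$, we may subdivide it so that $f_T(V)$ consists of vertices. Lemma 3.3 then shows that $\rho(T,t)\in\mathcal D$ for all $t$. It remains to prove that $\rho$ is continuous.

### The weak topology

Since $[-1,\infty]$ is compact Hausdorff, it suffices to prove continuity on each $\mathcal C(S)\times[-1,\infty]$.

The map $f_S$ takes its values in the vertex set of $S$. We claim that its composition with $S\to S(m)$ is $f_{S(m)}$. The basepoint is preserved, and the image of $P_j$ is fixed by $G_j$. No edge of $[P_S,P_j]$ is fixed by $G_j$, and the edges which are not collapsed keep their stabilizers. So the image of $P_j$ is the projection of the basepoint onto the fixed point set of $G_j$, as claimed.

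Thus $d^{S(m)}$ is the metric $d^m$ of Section 3, for $f=f_S$. Corollary 3.4 gives continuity for $t\ge0$. For $t\le0$, the tree stays in the closed cone of $T_0$, with continuous edge lengths. This proves (1).

### The Gromov topology and the closure

By Proposition 3.1 and Lemma 3.2, it suffices to show that $T\mapsto d^T$ is continuous.

Write $P=P_T$. Let $\Sigma_j\ni1$ be a finite generating set of $G_j$. The points $sP$, for $s\in\Sigma_j$, are all at the same distance $r_j$ from $P_j$. Some $s\in\Sigma_j$ fixes no point of $[P,P_j]$ other than $P_j$, and then $P_j$ is the midpoint of $[P,sP]$. Hence $r_j=\frac12\max_{s\in\Sigma_j}d(P,sP)$, and (1) of Section 2 gives

$$d(P_j,q)=\max_{s\in\Sigma_j}d(sP,q)-r_j\quad\text{for every }q\in T.$$

Applying this twice, we get for $a,b\in G$

$$d^T(av_i,bv_j)=\max_{s\in\Sigma_i,\ s'\in\Sigma_j}d(asP,bs'P)-r_i-r_j .$$

This is continuous in $T$, because the choice of basepoints is continuous. Assertion (2) follows.

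In case (3), we have shown that $\rho:\overline{\mathcal D}\times[-1,\infty]\to\mathcal T$ is continuous. It sends $\mathcal D\times[-1,\infty]$ into $\mathcal D$, so its image lies in $\overline{\mathcal D}$. This proves (3).

### Projectivization

Let $\Sigma\ni1$ be a finite generating set of $G$, and put $\nu(T)=\sum_{s,s'\in\Sigma}\ell(ss')$. This function is homogeneous, continuous in both topologies, and positive by (T3). Dividing the metric by $\nu$ gives a continuous section of the projection $\mathcal D\to P\mathcal D$, in either topology, and of $\overline{\mathcal D}\to P\overline{\mathcal D}$. Each projectivized space is therefore a retract of a contractible space. This completes the proof of Theorem 4.1. ∎

## References

1. R. Alperin, H. Bass, *Length functions of group actions on Λ-trees*, in Combinatorial group theory and topology, Ann. of Math. Stud. 111 (1987), 265–378.
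2. W. Bednorz, R. Łochowski, *Integrability and concentration of the truncated variation for the sample paths of fractional Brownian motions, diffusions and Lévy processes*, arXiv:1211.3870.
3. P. Buneman, *The recovery of trees from measures of dissimilarity*, in Mathematics in the archaeological and historical sciences, Edinburgh Univ. Press (1971), 387–395.
4. I. Chiswell, *Introduction to Λ-trees*, World Scientific, 2001.
5. M. Clay, *Contractibility of deformation spaces of G-trees*, Algebr. Geom. Topol. 5 (2005), 1481–1503.
6. M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987), 571–604.
7. M. Culler, K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986), 91–119.
8. M. Forester, *Deformation and rigidity of simplicial group actions on trees*, Geom. Topol. 6 (2002), 219–267.
9. V. Guirardel, G. Levitt, *The outer space of a free product*, Proc. London Math. Soc. 94 (2007), 695–714.
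10. V. Guirardel, G. Levitt, *Deformation spaces of trees*, Groups Geom. Dyn. 1 (2007), 135–181; arXiv:math/0605545.
11. A. Hatcher, *Homological stability for automorphism groups of free groups*, Comment. Math. Helv. 70 (1995), 39–62.
12. D. McCullough, A. Miller, *Symmetric automorphisms of free products*, Mem. Amer. Math. Soc. 122 (1996).
13. F. Paulin, *The Gromov topology on ℝ-trees*, Topology Appl. 32 (1989), 197–221.
14. J. Picard, *A tree approach to p-variation and to integration*, Ann. Probab. 36 (2008), 2235–2279.
15. J.-P. Serre, *Arbres, amalgames, SL₂*, Astérisque 46 (1977).
16. R. Skora, *Deformations of length functions in groups*, preprint, 1989.
17. K. Vogtmann, *Contractibility of Outer space: reprise*, arXiv:1505.02610.
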